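\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\CDF}{CDF}

\title{Subquadratic Algorithms for Distance Problems\\ in Continuous Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous graph is the metric space formed by all the points on the edges of an
edge-weighted graph. We show that, for every fixed $h$, the diameter and the mean distance
of a continuous $K_h$-minor-free graph with $n$ vertices and arbitrary nonnegative real
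edge-lengths can be computed exactly in $O(n^{2-\eps})$ time by a randomized algorithm,
where $\eps=\eps(h)>0$. The same bound holds for the higher moments, the distribution
function and the median of the distance. Cabello, Garijo, Kalb, Klute, Parada and Silveira
asked whether subquadratic time is possible for planar graphs. Our result gives a positive
answer for every proper minor-closed class. It rests on a partition of all pairs of edges
into products of subquadratic total size, such that in each product the shortest paths
between endpoints pass through four fixed vertices.
\end{abstract}

\section{Introduction}

The \emph{diameter} and the \emph{mean distance} of a network are the largest and the
average distance between two of its locations. In a road or river network, a location need
not be a junction. The natural model is then a \emph{continuous graph}, also known as a
metric graph: each edge is a segment of a given length, and the maximum and the average
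are taken over all points of all segments.

For a sparse graph with $n$ vertices, both values can be found in roughly quadratic time
by inspecting each pair of edges. This is unlikely to be improved in general. Under the
Strong Exponential Time Hypothesis (SETH), the discrete diameter of sparse graphs has no
\emph{truly subquadratic} algorithm, that is, none with running time $O(n^{2-\eps})$ for a
fixed $\eps>0$~\cite{RV13}. Attaching a long pendant edge to each vertex transfers the
bound to the continuous setting. One therefore wants to know which classes of sparse
graphs allow a truly subquadratic algorithm. We settle this for minor-closed classes.

\subparagraph{Related work.}
The quadratic algorithms are due to Chen and Garfinkel~\cite{CG82} for the diameter, and
to Garijo, M\'arquez and Silveira~\cite{GMS23} for the mean distance. The closest work to
ours is that of Cabello, Garijo, Kalb, Klute, Parada and Silveira~\cite{CGKKPS25}. They
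compute both values in $O(n\log^{O(k)}n)$ time for graphs of treewidth $k$, and in
$O(nF\log n)$ time for planar graphs with $F$ faces. Their main open question is whether
subquadratic time is possible for all planar graphs.

Much more is known when only vertices count. For planar graphs, Cabello~\cite{Cab19} broke
the quadratic barrier using Voronoi diagrams. His bound for the diameter was improved to
$\Ot(n^{5/3})$~\cite{GKMSW21} and recently to $\Ot(n^{3/2})$~\cite{ZP26}, where $\Ot$
hides logarithmic factors. For unweighted minor-free graphs there are truly subquadratic
algorithms based on VC dimension~\cite{DHV22,LW24,KZ25}. Zheng~\cite{Zhe26} recently
extended that approach to the diameter and the eccentricities with real weights.

These results do not cover continuous graphs. The contribution of two edges $a_0a_1$ and
$b_0b_1$ depends on the four distances $d(a_i,b_j)$ together. In a subgraph with $r$ edges
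and $O(\sqrt r)$ boundary vertices, each of $a_0,a_1$ induces a Voronoi diagram with
$O(\sqrt r)$ cells. However, one diagram may consist of the rows of a grid and the other
of its columns. Their overlay then has $\Theta(r)$ cells, and nothing is saved.

\subparagraph{Contributions.}
Following~\cite{CGKKPS25}, we allow the points to be restricted to a subgraph $\HH$, while
distances are measured in the whole graph $\GG$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $h$ there is an $\eps>0$ with the following property. Let $\GG$ be the
continuous graph of a connected $K_h$-minor-free graph with $n$ vertices and nonnegative
real edge-lengths, and let $\HH\subseteq\GG$ be defined by a subgraph. Each of the
following can be computed exactly, with high probability, in $O(n^{2-\eps})$ time:
\begin{enumerate}
\item[(i)] the diameter $\diam(\HH,\GG)$ and the mean distance $\mean(\HH,\GG)$;
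\item[(ii)] any fixed moment of the distance, the value $\CDF(\delta,\HH,\GG)$ for a given
$\delta$, and the median distance.
\end{enumerate}
\end{theorem}

The case $h=5$ answers the question of~\cite{CGKKPS25}. The theorem also covers graphs of
bounded genus, and such graphs with a bounded number of arbitrary extra vertices. The only
minor-closed class that it leaves out is the class of all graphs. Thus, under SETH, the
continuous diameter can be computed in time truly subquadratic in the number of edges on a
minor-closed class if and only if the class is proper. The saving that we prove is very
small, namely $\eps=h^{-O(h^2)}$, and we make no attempt to optimize it.

Theorem~\ref{thm:main} follows from a compact description of the distances between edges.
Orient the edges arbitrarily. A \emph{block} is a product $E_1\times E_2$ of edge sets,
together with four vertices $z_{ij}$, $i,j\in\{0,1\}$, called its \emph{portals}, such that
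\[
 d(a_i,b_j)=d(a_i,z_{ij})+d(z_{ij},b_j)
 \qquad\text{for all $(a_0,a_1)\in E_1$, $(b_0,b_1)\in E_2$, $i,j\in\{0,1\}$.}
\]
A block is stored by listing $E_1$, $E_2$ and the distances on the right-hand side. Its
\emph{size} is $|E_1|+|E_2|$. A \emph{portal partition} is a partition of all ordered
pairs of edges into blocks.

\begin{theorem}\label{thm:partition}
For every fixed $h$ there is an $\eps>0$ with the following property. Let $G$ be obtained
from a connected $K_h$-minor-free graph with $n$ vertices and nonnegative real
edge-lengths by subdividing each edge at its midpoint. A portal partition of $G$ of total
size $O(n^{2-\eps})$ can be computed, with high probability, in $O(n^{2-\eps})$ time.
\end{theorem}

The idea is that the pattern of rows and columns rarely occurs at both ends of a shortest
path. Consider the shortest paths from a small connected set $\alpha$ to another one,
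$\beta$, and the Voronoi cells through which they arrive at $\beta$. If two of these cells
share a vertex $x$, then the initial parts of both paths belong to the shortest-path tree
of $x$. They therefore cannot cross near $\alpha$. If the two cells are disjoint, then the
paths do not cross near $\beta$. In either case we find disjoint connected sets, to which
the excluded minor applies. Using graph divisions at several widely separated scales, we
deduce that on one of the two sides few combinations of portals occur. The proof uses
neither embeddings nor the graph minor structure theorem.

\subparagraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and known tools.
Section~\ref{sec:structure} bounds the number of combinations of portals.
Section~\ref{sec:algorithm} turns these bounds into an algorithm and proves
Theorem~\ref{thm:partition}. Theorem~\ref{thm:main} is derived in
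Section~\ref{sec:descriptors}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. For a vertex set $\rho$, we write $N(\rho)$ for the set
of its neighbors outside $\rho$, and $N[\rho]=\rho\cup N(\rho)$. We fix $h\ge4$ and assume
that $n$ is large in terms of $h$. Hidden multiplicative constants may depend on $h$, but
constants hidden in exponents are absolute. We use the real RAM; a square root is needed
only for the median. We often use that every minor of a $K_h$-minor-free graph has a
linear number of edges.

\subsection{Continuous graphs and their descriptors}

Let $G$ be a connected graph with edge-lengths $\ell(e)\ge0$. Its continuous graph $\GG$
is obtained by taking a segment of length $\ell(e)$ for each edge $e$ and gluing the
segments at the vertices. We write $d$ for the shortest-path distance in $\GG$. A subgraph
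$H$ defines a subset $\HH\subseteq\GG$, and $\diam(\HH,\GG)=\max_{p,q\in\HH}d(p,q)$.
If $\HH$ has positive length, let $p,q$ be independent points of $\HH$, uniform with
respect to length. The $k$th \emph{moment} is $\mathbb E[d(p,q)^k]$, and $\mean(\HH,\GG)$
is the first moment. We set $\CDF(\delta,\HH,\GG)=\Pr[d(p,q)\le\delta]$. The \emph{median
distance} is $\sup\{\delta\mid\CDF(\delta,\HH,\GG)\le1/2\}$.

Subdividing edges does not change $\GG$ and does not create a $K_h$ minor. From now on,
$G$ is the subdivided graph of Theorem~\ref{thm:partition}. It has $O(n)$ vertices and
edges.

Until the end of Section~\ref{sec:algorithm} we assume that lengths are positive and that
any two vertices $v,w$ are joined by a unique shortest path $\pi(v,w)$, which we direct
from $v$ to $w$. To ensure this with high probability, add to each length a symbolic
infinitesimal times a random positive integer of $O(\log n)$ bits~\cite{MVV87}. Shortest
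paths for the new lengths are also shortest for the original ones, so blocks remain valid.

\subsection{Connected sets in minor-free graphs}

A \emph{packing} is a collection of pairwise disjoint vertex sets, each inducing a
connected subgraph of $G$. The next three lemmas are versions of known facts, and we
include their short proofs. The first is a standard argument; see, e.g.,~\cite{Gaj17}.

\begin{lemma}\label{lem:neigh}
Let $\RR$ be a packing whose members avoid a vertex set $Z$. Then $O(|Z|)$ members have at
least $h$ neighbors in $Z$. The number and the total size of the distinct sets
$N(\rho)\cap Z$, $\rho\in\RR$, are $O(|Z|+1)$.
\end{lemma}
\begin{proof}
Start with the edgeless graph on $Z$ and scan $\RR$. If a member has two neighbors in $Z$
that are not yet adjacent, use it to join one such pair. The result is a minor of $G$, so
$O(|Z|)$ members are used. The neighborhood in $Z$ of any other member is a clique of this
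minor. Such a clique has fewer than $h$ vertices, and there are $O(|Z|+1)$ cliques because
the minor has bounded degeneracy. For the total size, contract one member for each
distinct neighborhood and count the edges to $Z$.
\end{proof}

The \emph{trace} of a vertex set $\rho$ on a packing $\FF$ is the set of members of $\FF$
that meet $N[\rho]$. The following is an instance of a result of Ackerman, Keszegh and
P\'alv\"olgyi~\cite{AKP21}, and it uses the sampling method of Clarkson and
Shor~\cite{CS89}.

\begin{lemma}\label{lem:trace}
Let $\FF$ and $\RR$ be packings with $|N[\rho]|\le m$ for all $\rho\in\RR$, where $m\ge2$.
Then $O(m|\FF|)$ pairs of members of $\FF$ occur together in the trace of a member of
$\RR$, and the members of $\RR$ have $O(1+m^{h-1}|\FF|)$ distinct traces.
\end{lemma}
\begin{proof}
For $\FF'\subseteq\FF$, join $F,F'\in\FF'$ if some $\rho\in\RR$ has trace exactly
$\{F,F'\}$ on $\FF'$. A minimal path from $F$ to $F'$ with inner vertices in $\rho$ has no
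inner vertex in a member of $\FF'$. Different pairs use different sets $\rho$. Hence this
graph on $\FF'$ is a minor of $G$. It has $O(|\FF'|)$ edges, and the traces shatter no $h$
members of $\FF$.

Put each member of $\FF$ in $\FF'$ independently with probability $1/m$. Traces have at
most $m$ members, so a pair that occurs in a trace becomes an edge with probability at
least $1/(4m^2)$. Taking expectations proves the first claim. That claim holds for every
subset of $\FF$, so we can order $\FF$ such that each member shares a trace with $O(m)$
later members. By the Sauer--Shelah lemma, each member is the first one in $O(m^{h-1})$
traces.
\end{proof}

The \emph{shadow} of a vertex $z$ from a vertex $v$ is $S(v,z)=\{w\mid z\in\pi(v,w)\}$.
The next lemma adapts the bound of Chepoi, Estellon and Vax\`es~\cite{CEV07} on the VC
dimension of balls; compare~\cite{LW24,KZ25}.

\begin{lemma}\label{lem:shadow}
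For a fixed vertex $z$ and a nonempty vertex set $W$, there are $O(|W|^{h-1})$ distinct
sets $S(v,z)\cap W$.
\end{lemma}
\begin{proof}
By the Sauer--Shelah lemma, it suffices to show that no vertices $w_1,\dots,w_h$ are
shattered. Suppose they are, and let $\varphi_i(x)=d(x,w_i)-d(z,w_i)$. We have
$w_i\notin S(v,z)$ if and only if $\varphi_i(v)<d(v,z)$. So for each set $I$ of indices
there is a vertex $v_I$ with $\varphi_i(v_I)<\varphi_k(v_I)$ for all $i\in I$, $k\notin I$.

Let $V_i$ consist of the vertices $x$ for which $i$ is the smallest index minimizing
$\varphi_i(x)$. Along a shortest path towards $w_i$, the function $\varphi_i$ decreases at
least as fast as any $\varphi_k$. Since $v_{\{i\}}\in V_i$, the set $V_i$ is connected and
contains $w_i$. Moreover, the shortest paths from $v_{\{i,j\}}$ to $w_i$ and to $w_j$ stay
in $V_i\cup V_j$. So $V_i$ and $V_j$ are adjacent, and we obtain a $K_h$ minor.
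\end{proof}

\subsection{Divisions}

An \emph{$r$-division} partitions the edges into $O(n/r)$ subgraphs, called \emph{pieces}.
Each piece $Q$ has at most $r$ vertices and at most $r$ edges. Its \emph{boundary}
$\partial Q$, the set of vertices shared with other pieces, has size $O(\sqrt r)$. The
other vertices of $Q$ are \emph{interior}. For a constant number of values of $r$, nested
$r$-divisions can be computed in $\Ot(n^{3/2})$ time by Frederickson's
recursion~\cite{Fre87} with the separators of Alon, Seymour and Thomas~\cite{AST90}. We
compute them before subdividing the edges, so no midpoint is a boundary vertex.

Let $c$ be a sufficiently large absolute multiple of $h$, and let $L=3+h(h+4)$. We take
nested divisions with parameters
\[
 q_1=n^{c^{-L}},\qquad q_{j+1}=q_j^{\,c}\quad(1\le j<L),\qquad\text{so that } q_L=n^{1/c}.
\]
Let $Y_1\supseteq\dots\supseteq Y_L$ be their sets of boundary vertices. Then
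$|Y_j|=O(n/\sqrt{q_j})$. A connected set that avoids $Y_j$ lies, with all its incident
edges, in one piece of the $j$th division.

We call a quantity \emph{affordable} if it is $\Ot(n^2/\sqrt{q_1})$, and \emph{negligible}
if it is $O(n^2/q_1^{10})$. By the choice of $c$, the quantities of the forms
\begin{equation}\label{eq:negligible}
 n^2\,q_j^{O(h)}/q_{j'}^{1/4}\quad(j<j')\qquad\text{and}\qquad n\,q_L^{O(h)}
\end{equation}
that appear below are negligible.

A \emph{blob} is the vertex set of a component of $G-Y_1$. Each edge has an endpoint that
is a midpoint, and so each edge is incident to exactly one blob. We call it an edge of
that blob. Two vertex sets are \emph{near} if both meet $N[\gamma]$ for some blob
$\gamma$. By Lemma~\ref{lem:trace}, any packing $\FF$ contains $O(q_1|\FF|)$ near pairs.

\section{Portals in minor-free graphs}\label{sec:structure}

In this section we assign two portals to each relevant shortest path, one for each of its
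ends. We then split the pairs of blobs into two types and show that, for each type, one of
the two assignments produces few combinations.

\subsection{Crowded sets}

A small connected set may cross many members of a packing, as a row crosses many columns.
The next lemma says that it rarely comes near many members without meeting them. We call
$\rho$ \emph{crowded} by $\FF$ if at least $3hq_1$ members of $\FF$ are near $\rho$ and
disjoint from $\rho$.

\begin{lemma}\label{lem:crowded}
Let $\FF$ and $\RR$ be packings, where the members of $\RR$ avoid $Y_j$. Then at most
$|\FF|\,q_j^{O(h)}$ members of $\RR$ are crowded by $\FF$.
\end{lemma}
\begin{proof}
We use twice that a digraph with $N$ vertices and outdegree at most $D$ has an independent
set of size at least $N/(2D+1)$.

Let $\rho$ be crowded. For each $F\in\FF$ that is near $\rho$ and disjoint from it, choose
a blob $\gamma$ witnessing this, and a minimal path from $\rho$ to $F$ with inner vertices
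in $\gamma$. These inner vertices meet at most $q_1$ members of $\FF$, and they avoid $F$.
We can therefore select $h$ of the sets $F$ such that none of them contains an inner
vertex of the $h$ corresponding paths. Let $\rho^+$ consist of $\rho$ and those inner
vertices. It is connected and avoids $Y_j$. It is disjoint from, and adjacent to, each of
the $h$ selected sets.

Draw an arc from $\rho$ to another crowded set $\rho'$ if $\rho'$ meets $N[\gamma]$ for
one of the at most $h$ blobs $\gamma$ used for $\rho^+$. The outdegree is at most $hq_1$.
If $\rho^+$ meets $(\rho')^+$, there is an arc between $\rho$ and $\rho'$. Hence, for a
fraction $\Omega(1/q_1)$ of the crowded sets, the sets $\rho^+$ form a packing. By
Lemma~\ref{lem:trace} with $m=q_j$, they have at most $|\FF|\,q_j^{O(h)}$ traces on $\FF$.
Each trace has at most $q_j^h$ subsets of size $h$. Each such subset is selected by fewer
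than $h$ sets of this packing, as otherwise $G$ would have a $K_{h,h}$ minor and thus a
$K_h$ minor.
\end{proof}

\subsection{Choosing the scales}

For a blob $\gamma$ and $Y\subseteq Y_1$, let $D(\gamma,Y)$ be the component of $G-Y$ that
contains $\gamma$, and let $N(\gamma,Y)$ be the neighborhood of that component. On a path
that starts in $N[\gamma]$, the first vertex of $Y$ belongs to $N(\gamma,Y)$.

Call $\gamma$ \emph{regular} if $|N(\gamma,Y_j)\cap Y_{j+1}|<h$ for all $j<L$. By
Lemma~\ref{lem:neigh}, the irregular blobs have $O(\sum_jq_j|Y_{j+1}|)$ edges. So the
number of pairs of edges that involve one of them is negligible. For regular blobs, the
pigeonhole principle gives a gap in the scales of the surrounding boundary vertices. This
gap lets us handle vertices of large degree.

\begin{lemma}\label{lem:scales}
In $\Ot(n)$ time, the ordered pairs of regular blobs can be partitioned into at most $h^2$
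products $\mathcal A\times\mathcal B$ with the following property. For each product there
are eight of the divisions, with parameters $q_1=r_1<\dots<r_8$ and boundary sets
$Y_1=X_1\supseteq\dots\supseteq X_8$, such that for all $\alpha\in\mathcal A$ and
$\beta\in\mathcal B$,
\begin{equation}\label{eq:gap}
 N(\alpha,X_5)\cap X_6\subseteq X_7
 \qquad\text{and}\qquad
 N(\beta,X_2)\cap X_3\subseteq X_8 .
\end{equation}
\end{lemma}
\begin{proof}
The sets $N(\beta,Y_2)\cap Y_i$, for $i=3+m(h+4)$ and $m=0,\dots,h$, are nested and have
fewer than $h$ elements. Two consecutive ones are equal. Let $i$ be the first of these
indices with $N(\beta,Y_2)\cap Y_i\subseteq Y_{i+h+4}$. In the same way, given $i$, there
is a first $j\in\{i+3,\dots,i+h+2\}$ with $N(\alpha,Y_{i+2})\cap Y_j\subseteq Y_{j+1}$.
The pairs $(\alpha,\beta)$ with given values of $i$ and $j$ form a product. For it we use
the divisions with indices $1,2,i,i+1,i+2,j,j+1,j+2$.
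\end{proof}

We fix one product until Section~\ref{sec:global}, and refer to its divisions as
\emph{levels} $1,\dots,8$. The letter $\alpha$ denotes a blob of $\mathcal A$, and $A$
denotes its piece of level~$7$. The letter $\beta$ denotes a blob of $\mathcal B$, and $B$
denotes its piece of level~$4$. The edges of these blobs are called \emph{left} and
\emph{right} edges, respectively. We only consider \emph{far} pairs $(\alpha,\beta)$, and
far pairs of edges, meaning that $B$ is not a part of $A$. By regularity, each of the sets
\[
 Z(\alpha)=N(\alpha,X_6)\cap X_7\qquad\text{and}\qquad Z'(\beta)=N(\beta,X_4)\cap X_8
\]
has fewer than $h$ elements.

\subsection{Cells, portals and keys}

Let $s_l(v,w)$ and $t_l(v,w)$ be the first and the last vertex of $X_l$ on $\pi(v,w)$,
when they exist. The \emph{cell} of level $l$ with \emph{source} $v$ and \emph{site}
$t\in X_l$ is
\[
 F_l(v,t)=\{w\mid t_l(v,w)=t\}=\{w\mid s_l(w,v)=t\}.
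\]
The cells of a fixed source and level are disjoint subtrees of a shortest-path tree, so
they form a packing. If a cell meets a cell of a higher level with the same source, it is
contained in it. If $Q$ is a piece of level $l$ and $v$ is not interior to $Q$, then the
sets $F_l(v,t)\cap V(Q)$, $t\in\partial Q$, are connected and partition $V(Q)$.

For a shortest path $P=\pi(a,b)$ that meets $X_7$, we define two vertices
$\sigma(a,b)$ and $\tau(a,b)$ of $P$. We also write $\sigma(P)$, $s_l(P)$, and so on.
\begin{enumerate}
\item[(a)] If $s_5(P)\in X_7$, then $\sigma(P)=\tau(P)=s_5(P)$.
\item[(b)] Otherwise, if $t_4(P)\in X_8$, then $\sigma(P)=\tau(P)=t_4(P)$.
\item[(c)] Otherwise $P$ is \emph{ordinary}, and $\sigma(P)=s_7(P)$, $\tau(P)=t_4(P)$.
\end{enumerate}
Both values depend only on the sequence of vertices of $X_4$ on $P$. Checking the three
cases gives $\sigma(P)\in X_7$ and
\begin{equation}\label{eq:determines}
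 \sigma(a,b)=\sigma\bigl(a,\tau(a,b)\bigr).
\end{equation}

A \emph{route} of $(\alpha,\beta)$ is a path $\pi(a,b)$ with $a\in N[\alpha]$ and
$b\in N[\beta]$. Since the pair is far, every path from $V(A)$ to $V(B)$ meets $X_7$. The
portal of a route lies in $Z(\alpha)$ in case~(a), and in $Z'(\beta)$ in case~(b). If
$s_5(P)\in X_6$, then \eqref{eq:gap} puts $P$ in case~(a). If $t_2(P)\in X_3$, then
\eqref{eq:gap} gives $t_4(P)=t_2(P)\in X_8$. Therefore
\begin{equation}\label{eq:ordinary}
 s_5(P)\notin X_6\quad\text{and}\quad t_2(P)\notin X_3
 \qquad\text{for every ordinary route $P$.}
\end{equation}

Let $e=(a_0,a_1)$ be an edge of $\alpha$ and let $f=(b_0,b_1)$ be an edge of $\beta$.
\begin{itemize}
\item The \emph{$\sigma$-key} of $(\alpha,f)$ is $(f,A,K_0,K_1)$, where
$K_j=\{\sigma(a,b_j)\mid a\in N[\alpha]\}$.
\item The \emph{$\tau$-key} of $(e,\beta)$ is $(e,B,K_0,K_1)$, where
$K_i=\{\tau(a_i,b)\mid b\in N[\beta]\}$.
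\end{itemize}
The keys of the pair $(\alpha,\beta)$ are those obtained from all its edges $e$ and $f$.
Each of the sets $K_0,K_1$ has at most $r_1$ elements. Blobs that draw their portals from
a common small set have few distinct keys.

\begin{lemma}\label{lem:pool}
Fix vertex sets $\Pi$ and $Z$.
\begin{enumerate}
\item[(i)] Fix $\beta$ and $A$. The pairs $(\alpha,\beta)$ with $\alpha$ in $A$,
$Z(\alpha)=Z$, and $\sigma(P)\in\Pi$ for all ordinary routes $P$, have at most
$(|\Pi|+1)^2r_1^{O(h)}$ distinct $\sigma$-keys.
\item[(ii)] Fix $\alpha$ and $B$. The pairs $(\alpha,\beta)$ with $\beta$ in $B$,
$Z'(\beta)=Z$, and $\tau(P)\in\Pi$ for all ordinary routes $P$, have at most
$(|\Pi|+1)^2r_1^{O(h)}$ distinct $\tau$-keys.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), fix one of the at most $r_1$ edges $(b_0,b_1)$ of $\beta$. Consider the packing
of the cells $F_7(b_j,s)$ with $s\in(\Pi\cap X_7)\setminus Z$ and $t_4(s,b_j)\notin X_8$.
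If $a\in N[\alpha]$ lies in such a cell, then $\pi(a,b_j)$ is ordinary and
$\sigma(a,b_j)=s$. For any other $a\in N[\alpha]$ we have
$\sigma(a,b_j)\in Z\cup Z'(\beta)$. Hence $K_j$ is determined by the trace of $\alpha$ on
this packing and a subset of $Z\cup Z'(\beta)$. By Lemma~\ref{lem:trace}, it takes
$(|\Pi|+1)r_1^{O(h)}$ values.

For (ii), argue in the same way with the cells $F_4(a_i,t)$ such that
$t\in\Pi\cap\partial B$ and $\pi(a_i,t)$ is ordinary.
\end{proof}

For a route $P=\pi(a,b)$, let $R(P)=F_4(a,t_4(P))\cap V(B)$ be the cell through which it
arrives. We say that $(\alpha,\beta)$ is of \emph{type~$1$} if it has an ordinary route
and, for any two ordinary routes $P,P''$, there is an ordinary route $P'$ such that
$R(P')$ meets both $R(P)$ and $R(P'')$. These routes need not be distinct. Otherwise, the
pair is of \emph{type~$2$}.

\subsection{Pairs of type 1}

Here we use that $B$ is much smaller than the pieces of levels $5$, $6$ and $7$. This
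allows us to consider the shortest-path trees of all vertices of $B$ at once.

\begin{lemma}\label{lem:type1}
After discarding a negligible number of pairs, the pairs of type~$1$ have at most
$n^2r_4^{O(h)}/\sqrt{r_5}$ distinct $\sigma$-keys.
\end{lemma}
\begin{proof}
Fix $\beta$. For $x\in V(B)$, let $\FF_x$ be the packing of all cells $F_7(x,s)$, and let
$\RR_x$ be the packing of the cells $F_5(x,u)$ with $u\in X_5\setminus X_6$. The members
of $\RR_x$ avoid $X_6$. Discard $(\alpha,\beta)$ if, for some $x$, the set $N[\alpha]$
meets a member of $\RR_x$ that is crowded by $\FF_x$. Each such member accounts for at
most $r_6$ blobs, because they lie in its piece of level~$6$. By Lemma~\ref{lem:crowded},
we discard $|X_7|\,r_6^{O(h)}$ pairs. The sum over all $\beta$ is negligible.

Let $\Gamma$ be the graph on $X_5\setminus X_6$ in which $u$ and $u'$ are adjacent if
$F_5(x,u)$ and $F_5(x,u')$ are near for some $x\in V(B)$. By Lemma~\ref{lem:trace}, every
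subgraph of $\Gamma$ has average degree $O(r_1r_4)$. Order its vertices such that each has
$O(r_1r_4)$ later neighbors. Let $\Pi(u)$ be the set of all $s\in X_7$ with the following
property: for some $x\in V(B)$ and some $u'$ that equals $u$ or is a later neighbor of
$u$, the cell $F_5(x,u')$ is near $F_7(x,s)$ and is not crowded by $\FF_x$. Such a cell
meets at most one member of $\FF_x$ and is near $O(r_1)$ others. Thus
$|\Pi(u)|=O(r_1^2r_4^2)$.

Consider a remaining pair $(\alpha,\beta)$ of type~$1$. By \eqref{eq:ordinary}, the value
of $s_5$ on each ordinary route is a vertex of $\Gamma$. Choose an ordinary route $P$ for
which $u=s_5(P)$ comes first in the order. We claim that $\sigma(P'')\in\Pi(u)$ for every
ordinary route $P''$.

Take $P'$ as in the definition of type~$1$, and take $x\in R(P)\cap R(P')$ and
$x'\in R(P')\cap R(P'')$. Let $a,a',a''\in N[\alpha]$ be the starting points of
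$P,P',P''$. Since $x\in R(P)$, the paths $P$ and $\pi(a,x)$ agree up to their last vertex
of $X_4$. They therefore have the same values of $s_5$ and $s_7$. Applying this to all
four memberships gives, with $u'=s_5(P')$,
\[
 a\in F_5(x,u),\qquad a'\in F_5(x,u'),\qquad
 a'\in F_5(x',u'),\qquad a''\in F_7(x',\sigma(P'')).
\]
By the first two relations and the choice of $P$, the vertex $u'$ equals $u$ or is a later
neighbor of $u$. By the last two, $F_5(x',u')$ is near $F_7(x',\sigma(P''))$. It is not
crowded, because the pair was not discarded. This proves the claim.

Finally, $u\in D(\alpha,X_6)$, so $u$ determines $A$ and $Z(\alpha)$. By
Lemma~\ref{lem:pool}(i), the pairs with the same $\beta$ and $u$ have $r_4^{O(h)}$
distinct $\sigma$-keys. There are $O(n)$ choices for $\beta$ and $O(n/\sqrt{r_5})$ for
$u$.
\end{proof}

\subsection{Pairs of type 2}

\begin{lemma}\label{lem:type2}
The pairs of type~$2$ have a negligible number of distinct $\tau$-keys.
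\end{lemma}
\begin{proof}
Fix $\alpha$ and $B$. There are $O(n^2/r_4)$ such choices. Let
$U_B=(X_2\setminus X_3)\cap V(B)$. For $a\in N[\alpha]$, define the packings
\[
 \FF_a=\{F_4(a,t)\cap V(B)\mid t\in\partial B\},\qquad
 \RR_a=\{F_2(a,u)\mid u\in U_B\}.
\]
Each member of $\RR_a$ avoids $X_3$, so it lies in $B$ and inside one member of $\FF_a$.
Call it \emph{good} if it is crowded by no $\FF_{a'}$ with $a'\in N[\alpha]$. We split the
blobs $\beta$ in $B$ for which $(\alpha,\beta)$ has type~$2$ into three groups.

In the first group, $N[\beta]$ meets a member of some $\RR_a$ that is not good. By
Lemma~\ref{lem:crowded}, there are $\sqrt{r_4}\,r_3^{O(h)}$ such members, and each
accounts for at most $r_3$ blobs. Over all $\alpha$ and $B$, this gives
$n^2r_3^{O(h)}/\sqrt{r_4}$ keys.

In the second group, $(\alpha,\beta)$ has no ordinary route. By Lemma~\ref{lem:neigh}, the
set $Z'(\beta)\subseteq\partial B$ takes $O(\sqrt{r_4})$ values.
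Lemma~\ref{lem:pool}(ii) with $\Pi=\emptyset$ gives $n^2r_1^{O(h)}/\sqrt{r_4}$ keys in
total.

For each remaining $\beta$, there are ordinary routes $P=\pi(a,b)$ and $P'=\pi(a',b')$
such that no ordinary route $P''$ has $R(P'')$ meeting both $R(P)$ and $R(P')$. Taking
$P''=P$ shows that $R(P)\cap R(P')=\emptyset$. Let $\rho=F_2(a,t_2(P))$ and
$\rho'=F_2(a',t_2(P'))$. By \eqref{eq:ordinary}, these sets avoid $X_3$. As they contain
$b$ and $b'$, they lie in $D(\beta,X_4)$. So they are good members of $\RR_a$ and
$\RR_{a'}$, and they determine $Z'(\beta)$. Moreover, $\rho\subseteq R(P)$ and
$\rho'\subseteq R(P')$.

For any ordinary route $P''$, the set $R(P'')$ meets $N[\beta]$, so it is near both $\rho$
and $\rho'$. It is disjoint from at least one of them. Since both are good, this confines
$\tau(P'')$ to a set $\Pi$ of $O(r_1^2)$ sites that depends only on $\rho$ and $\rho'$. By
Lemma~\ref{lem:pool}(ii), all blobs with the same $(\rho,\rho')$ together give
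$r_1^{O(h)}$ keys.

It remains to count the pairs $(\rho,\rho')$. Fix $a$ and $a'$. For each pair of disjoint
sets $F\in\FF_a$ and $F'\in\FF_{a'}$, let $\RR(F,F')$ consist of
\begin{itemize}
\item the good members of $\RR_a$ that lie in $F$ and are near $F'$, and
\item the good members of $\RR_{a'}$ that lie in $F'$ and are near $F$.
\end{itemize}
Since $F$ and $F'$ are disjoint, $\RR(F,F')$ is a packing. It therefore contains
$O(r_1|\RR(F,F')|)$ near pairs. Each good set belongs to $O(r_1)$ of these packings, and
$(\rho,\rho')$ is a near pair of $\RR(R(P),R(P'))$. So there are $O(r_1^2|U_B|)$ pairs for
each of the at most $r_1^2$ choices of $(a,a')$. As $\sum_B|U_B|\le|X_2|$, the third group
gives $n^2r_1^{O(h)}/\sqrt{r_2}$ keys in total. All three bounds are negligible by
\eqref{eq:negligible}.
\end{proof}

\section{Computing a portal partition}\label{sec:algorithm}

We first compute a shortest-path tree from each vertex of $X_1$, which takes affordable
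time. After traversing these trees, we can look up $d$, $s_l$, $t_l$, $\sigma$ and $\tau$
in constant time for any pair of vertices with at least one member in $X_1$.

A \emph{bundle} is a maximal set of blobs that lie in the same piece of level~$1$ and have
the same neighborhood. Apply Lemma~\ref{lem:neigh} in each such piece. It shows that the
number of bundles and the total size of their neighborhoods are $O(n/\sqrt{r_1})$. Thus it
is affordable to scan all these neighborhoods once for each edge or vertex of $G$. We
detect equal tuples and equal lists with dictionaries, at a logarithmic overhead.

\subsection{Stars across the portals}

For a far pair of edges $e=(a_0,a_1)$ and $f=(b_0,b_1)$, let $\sigma(e,f)$ be the
quadruple $(\sigma(a_i,b_j))_{i,j}$, and define $\tau(e,f)$ likewise. For a quadruple
$\kappa=(z_{ij})$, we consider two kinds of blocks with portals $\kappa$.
\begin{itemize}
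\item The \emph{$\sigma$-star} $(f,A,\kappa)$ consists of the pairs $(e,f)$ where $e$ is a
left edge of $A$ and $\sigma(e,f)=\kappa$.
\item The \emph{$\tau$-star} $(e,B,\kappa)$ consists of the pairs $(e,f)$ where $f$ is a
right edge of $B$ and $\tau(e,f)=\kappa$.
\end{itemize}
The fixed edge is the \emph{center} of the star, and the varying edges are its
\emph{leaves}. For now, a star is represented only by its triple, and it may be empty.

\begin{lemma}\label{lem:stars}
In affordable time we can list stars that partition the far pairs of edges.
\end{lemma}
\begin{proof}
The algorithm does not compute the types. It proceeds as follows.
\begin{enumerate}
\item Call a $\sigma$-key \emph{frequent} if it is the key of $(\alpha,f)$ for at least
$r_4^2$ blobs $\alpha$. For each $A$ and $B$, let $\Sigma(A,B)$ be the set of quadruples
$(z_{ij})$ for which some frequent key $(f,A,K_0,K_1)$, with $f$ in $B$, satisfies
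$z_{ij}\in K_j$ for all $i,j$.
\item Output the $\sigma$-star $(f,A,\kappa)$ for every right edge $f$ of $B$ and every
$\kappa\in\Sigma(A,B)$.
\item Call $(\alpha,\beta)$ \emph{covered} if all its $\sigma$-keys are frequent. List the
distinct $\tau$-keys of the uncovered pairs. For each such key $(e,B,K_0,K_1)$, generate
all triples $(e,B,(z_{ij}))$ with $z_{ij}\in K_i$, and remove duplicates.
\item Output each such triple as a $\tau$-star, unless
$(\sigma(a_i,z_{ij}))_{i,j}\in\Sigma(A,B)$. Here $e=(a_0,a_1)$ lies in $A$.
\end{enumerate}

Consider a far pair $(e,f)$. If $\sigma(e,f)\in\Sigma(A,B)$, the pair lies in exactly one
of the $\sigma$-stars. By \eqref{eq:determines}, Step~4 does not output the only
$\tau$-star that contains it. If $\sigma(e,f)\notin\Sigma(A,B)$, the pair lies in none of
the $\sigma$-stars, and the $\sigma$-key of $(\alpha,f)$ is not frequent. Then
$(\alpha,\beta)$ is uncovered. So $(e,B,\tau(e,f))$ is generated in Step~3 and, by
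\eqref{eq:determines}, it is output in Step~4. Hence we obtain a partition.

Each $f$ has $O(n/r_4^2)$ frequent keys. Each of them contributes at most $r_1^4$
quadruples, and each quadruple gives at most $r_4$ stars. So there are $O(n^2r_1^4/r_4)$
$\sigma$-stars. A $\sigma$-key that is not frequent belongs to fewer than $r_4^2$ pairs of
blobs. By Lemma~\ref{lem:type1}, the number of uncovered pairs of type~$1$ is therefore
negligible. Each has at most $r_1$ $\tau$-keys. Together with Lemma~\ref{lem:type2}, this
shows that Step~3 lists $O(n^2/r_1^9)$ keys and generates $O(n^2/r_1^5)$ triples.

It remains to find the keys without enumerating all pairs of blobs. The portals of a path
depend only on its vertices in $X_4$, and blobs avoid $X_4$. So a key does not change if
we replace $N[\alpha]$ by $N(\alpha)$, or $N[\beta]$ by $N(\beta)$, in its definition.
Thus a key depends only on an edge and a bundle, and all keys can be computed in
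affordable time. Frequencies are found by counting the blobs of $\mathcal A$ in each
bundle.

Now mark an ordered pair of bundles if the first contains a blob of $\mathcal A$ and has
an infrequent $\sigma$-key with some right edge of the second. The keys required in Step~3
are exactly the $\tau$-keys formed by a left edge of the first bundle of a marked pair and
the second bundle of that pair. Marking and listing each take one pass over the pairs of
an edge and a bundle.
\end{proof}

\subsection{A data structure for cells}

We will merge stars with the same leaves, so we must recognize cells without writing them
down. As in algorithms based on distance patterns~\cite{LP19,LW24}, we use that a piece
has far fewer distinct cells than there are sources.

\begin{lemma}\label{lem:cells}
Let $l\in\{4,7\}$. In affordable total time we can find a pointer to a stored copy of
$F_l(v,t)\cap V(Q)$, for every piece $Q$ of level $l$, every vertex $v$ not interior to
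$Q$, and every $t\in\partial Q$. The number of stored sets is $r_l^{O(h)}$ per piece.
\end{lemma}
\begin{proof}
Fix $Q$ and an order of $V(Q)$, and let $r=r_l$. We process the sources $v$ one by one,
and write $F(t)=F_l(v,t)\cap V(Q)$. Let $d'(t,w)=d(t,w)$ if $t$ is the only vertex of
$X_l$ on $\pi(t,w)$, and let $d'(t,w)=\infty$ otherwise. Then $w\in F(t)$ if and only if
$t$ is the unique minimizer of $d(v,t)+d'(t,w)$ over $\partial Q$. Also, $F(t)$ is the
intersection of $S(v,t)$ with the fixed set $\{w\in V(Q)\mid d'(t,w)<\infty\}$. By
Lemma~\ref{lem:shadow}, it takes $r^{O(h)}$ values over all sources.

\emph{A search procedure.}
Suppose we are given a stored set $W\subseteq V(Q)$ and a set $T$ that contains all sites
whose cells meet $W$. For some $U\subseteq T$, we want the sets $F(t)\cap W$ with
$t\in U$, and we already have those with $t\in T\setminus U$.

For each $W$ and $t$, we keep the sets $F(t)\cap W$ seen for earlier sources in an array,
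sorted lexicographically by characteristic vector. With $W$ and with each such set $M$, we
store the number of its elements in each prefix of $V(Q)$. For $M$ we also store, for each
prefix and each $t'\in\partial Q$, the maximum of $d'(t,w)-d'(t',w)$ over the elements $w$
of $M$ in the prefix.

We run binary searches for all $t\in U$ together. Let $M_t$ be the current guess for $t$;
for $t\in T\setminus U$ it is the known set. Call a vertex \emph{wrong} if, for some $t$,
it lies in exactly one of $M_t$ and $F(t)\cap W$. A vertex $w\in M_t$ lies outside $F(t)$
if and only if
\[
 d'(t,w)-d'(t',w)>d(v,t')-d(v,t)\qquad\text{for some }t'\in T.
\]
The prefix maxima give the first such vertex of $M_t$ in $\Ot(|T|)$ time. We compute it
whenever $M_t$ is set. Before the earliest of these vertices over all $t\in U$, the
guesses are subsets of the true cells, and so they are disjoint. In that range a vertex of
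$W$ is wrong exactly if no guess contains it. A binary search with the prefix counts finds
the first such vertex in $\Ot(|T|)$ time.

We thus obtain the first wrong vertex $w$, if there is one. In $O(|T|)$ time we find the
cell that contains $w$, and a site $t\in U$ whose guess errs at $w$. Since $w$ is the
first difference between $M_t$ and $F(t)\cap W$, the binary search for $t$ advances by one
step. If no vertex is wrong, we are done. Altogether this takes $\Ot(|U||T|)$ time.

If a binary search runs out of candidates, its target is new. We then compute all the
requested sets directly and update the arrays. Only $r^{O(h)}$ sets $W$ will be used. So
this happens $r^{O(h)}$ times for $Q$, at a total cost of $r^{O(h)}$.

\emph{Using the procedure.}
A single call with $U=T=\partial Q$ would take about $r$ time, which is too much. Instead,
we first compute the trace on the cells $F(t)$ of each bundle in $Q$. Identifying cells
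with their sites, the trace of a blob $\gamma$ is $\{t_l(v,w)\mid w\in N(\gamma)\}$. By
Lemma~\ref{lem:trace}, there are $\sqrt r\,r_1^{O(h)}$ distinct traces. From them we
compute, in $\sqrt r\,r_1^{O(h)}$ time, the union $T_t$ of the traces that contain $t$,
for all $t$. The same lemma gives $\sum_t|T_t|=O(r_1\sqrt r)$.

Let $W_t$ be the union of the sets $N[\gamma]$ over the blobs $\gamma$ in $Q$ whose trace
contains $t$. Then $F(t)\subseteq W_t$, and each cell that meets $W_t$ has its site in
$T_t$. We look up $W_t$ by its list of bundles, and construct it if the list is new. The
list is determined by $F(t)$, so $W_t$ takes $r^{O(h)}$ values.

For each $t$ with $|T_t|\le r^{1/4}$, we call the procedure with $W=W_t$ and $U=T=T_t$.
This yields $F(t)$. Only $O(r_1r^{1/4})$ sites remain. We take them as $U$ in a last call
with $W=V(Q)$ and $T=\partial Q$. All calls together take $\Ot(r_1r^{3/4})$ time.

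Over all sources and pieces, we spend
$\Ot(n^2/\sqrt{r_1})+n^2r_1^{O(h)}/r^{1/4}+nr^{O(h)}$ time, where the first term pays for
scanning the bundles. This is affordable.
\end{proof}

\subsection{Global partition}\label{sec:global}

\begin{lemma}\label{lem:merge}
In affordable time, the stars of Lemma~\ref{lem:stars} can be merged into explicitly
stored blocks of affordable total size.
\end{lemma}
\begin{proof}
Give each vertex a random integer of $O(\log n)$ bits, and let the \emph{fingerprint} of a
set be the sum over its elements. With high probability, distinct sets among the
polynomially many considered below have distinct fingerprints. Lemma~\ref{lem:cells} gives
the fingerprints of the cells restricted to pieces. If $Q$ has level $l$ and $z\in X_l$,
then $S(v,z)\cap V(Q)$ is the disjoint union of the sets $F_l(v,t)\cap V(Q)$ with
$t\in\partial Q$ and $d(v,z)+d(z,t)=d(v,t)$. So its fingerprint can be computed in
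$O(\sqrt{r_l})$ time. We do this for each endpoint $v$ of an edge of $\alpha$, each
$z\in Z(\alpha)$ and each far piece $B$. We also do it for each endpoint $v$ of an edge of
$\beta$, each $z\in Z'(\beta)$ and each far piece $A$. The total time is
$O(n^2/\sqrt{r_4})$.

The leaves of a $\tau$-star are determined by four sets $\{b\in V(B)\mid\tau(a,b)=z\}$,
where $a$ is an endpoint of the center and $z$ is a portal. By Step~3, each of these sets
is nonempty. There are two cases.
\begin{itemize}
\item If $s_5(a,z)\in X_7$, then $z=s_5(a,z)\in Z(\alpha)$, and the set is
$S(a,z)\cap V(B)$.
\item Otherwise $z\in\partial B$, and the set is $F_4(a,z)\cap V(B)$.
\end{itemize}
The leaves of a $\sigma$-star are determined by four sets
$\{a\in V(A)\mid\sigma(a,b)=z\}$, where $z\in X_7$. Every shortest path to $b$ through $z$
has the same last vertex $t=t_4(z,b)$ in $X_4$. There are three cases.
\begin{itemize}
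\item If $t\notin X_8$, the set is $F_7(b,z)\cap V(A)$.
\item If $t\in X_8$ and $t\ne z$, it is $\{a\in F_7(b,z)\cap V(A)\mid s_5(a,z)=z\}$.
\item If $t=z\in X_8$, then $z\in Z'(\beta)$, and it is
$\{a\in S(b,z)\cap V(A)\mid\sigma(a,z)=z\}$.
\end{itemize}
In the first two of these cases the set is empty unless $z\in\partial A$. If
$z\notin\partial A$, we drop the star.

The \emph{signature} of a star consists of its kind, its piece and, for each of the four
portals, the vertex, the case, and the fingerprint of the restricted cell or shadow above.
Stars with equal signatures have the same portals and the same leaves. We merge them into
one block, whose other side is the set of their centers. We compute the leaves once per
signature, in time polynomial in the size of the piece. All portals lie in $X_1$, so the
distances to be stored are known.

It remains to count signatures. The portals of a $\tau$-star lie in
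$\partial B\cup Z(\alpha)$. By Lemma~\ref{lem:neigh}, the set $Z(\alpha)$ takes
$O(n/\sqrt{r_7})$ values. Once $B$ and a portal are fixed, Lemma~\ref{lem:shadow} leaves
$r_4^{O(h)}$ fingerprints. So $\tau$-stars have $n^2r_4^{O(h)}/\sqrt{r_7}$ signatures. In
the same way, the portals of a $\sigma$-star lie in $\partial A\cup Z'(\beta)$, and these
stars have $n^2r_7^{O(h)}/\sqrt{r_8}$ signatures. By \eqref{eq:negligible}, the total time
to compute and list the leaves is negligible. Each star contributes one center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
A single pair of edges is a block with portals $z_{ij}=a_i$, and we can store it once its
four distances are known. We use such blocks for all pairs that involve an edge of an
irregular blob. Running Dijkstra's algorithm from the endpoints of these edges takes
affordable time.

Now consider each of the at most $h^2$ products of Lemma~\ref{lem:scales}. Its far pairs
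are handled by Lemmas~\ref{lem:stars} and~\ref{lem:merge}. Each other pair lies in a
single piece $A$ of level~$7$, and we make it a block of its own. For $a,b\in V(A)$, the
distance $d(a,b)$ is the minimum of their distance inside $A$ and of $d(a,s)+d(s,b)$ over
$s\in\partial A$. So these blocks take $nr_7^{O(1)}$ time.

The total time and size are $\Ot(n^2/\sqrt{q_1})$. This is $O(n^{2-\eps})$ for
$\eps=c^{-L}/3=h^{-O(h^2)}$.
\end{proof}

\section{Diameter and mean distance in minor-free graphs}\label{sec:descriptors}

We return to the unperturbed lengths. Inside a block we use orthogonal range searching, in
the manner of Cabello and Knauer~\cite{CK09}. The description of two edges by a lower
envelope of four functions is taken from~\cite{GMS23}, and the idea of summing piecewise
polynomials in a range tree is from~\cite{CGKKPS25}. Recall that, in fixed dimension, a
range tree on $N$ weighted points is built in $\Ot(N)$ time. It returns the sum or the
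maximum of the weights in a box in polylogarithmic time~\cite{BCKO08}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ has isolated vertices, attach to each a pendant edge of length zero, in both $G$
and $H$. Apply Theorem~\ref{thm:partition}, and delete from each block the edges outside
$\HH$.

Let $e=(a_0,a_1)$ and $f=(b_0,b_1)$ be distinct edges, and let $x_{ij}=d(a_i,b_j)$.
Parametrize their points by $(\lambda,\mu)\in[0,\ell(e)]\times[0,\ell(f)]$, starting from
$a_0$ and $b_0$. The distance between the two points is the minimum of
\[
 x_{00}+\lambda+\mu,\quad x_{01}+\lambda+\ell(f)-\mu,\quad
 x_{10}+\ell(e)-\lambda+\mu,\quad x_{11}+\ell(e)-\lambda+\ell(f)-\mu .
\]
Let $\xi=(\ell(e),\ell(f),x_{00},x_{01},x_{10},x_{11},\delta)$. Consider the four sides of
the rectangle, the six lines where two of the functions agree, and the four lines where
one of them equals $\delta$. These lines have fixed directions, and their offsets are
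linear in $\xi$. Hence their intersection points, and the values of the four functions at
those points, are linear in $\xi$.

There is thus a fixed finite set $\Psi$ of linear forms whose signs at $\xi$ determine the
arrangement of the lines and the order of those values. Fix the signs. Then the maximum
distance is a fixed linear form in $\xi$. By triangulating the arrangement, we see that
the integral of the $k$th power of the distance is a fixed polynomial in $\xi$ of degree
at most $k+2$. Likewise, the area where the distance is at most $\delta$ is a fixed
polynomial of degree at most~$2$.

In a block $E_1\times E_2$ we can write $\xi=u(e)+v(f)$, where the vectors $u(e)$ and
$v(f)$ are known. Represent each $f\in E_2$ by the point $(\psi(v(f)))_{\psi\in\Psi}$. Add
the index of $f$ as a further coordinate, so that we can exclude $f=e$. For a given $e$
and given signs, the matching edges $f\ne e$ are those in two boxes. The linear form
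splits into a term for $e$ and a term for $f$. Each polynomial expands into $O(1)$
products of a term for $e$ and a monomial in $v(f)$. So $O(1)$ range queries per edge $e$
give the maximum and the sums over the block. The time is proportional to the size of the
block, up to logarithmic factors.

For $e=f$, the distance is $\min\{|\lambda-\mu|,\ \ell(e)+d(a_0,a_1)-|\lambda-\mu|\}$. The
value $d(a_0,a_1)$ is given by the block that contains $(e,e)$, so each such pair takes
constant time. Combining all blocks, and dividing the sums by the squared length of $\HH$,
we obtain the diameter, the moments and $\CDF(\delta,\HH,\GG)$.

For the median, note that $\CDF(\delta,\HH,\GG)$ is continuous, nondecreasing and
piecewise quadratic in $\delta$. The pairs $(e,e)$ contribute $O(n)$ breakpoints. Any
other breakpoint is a value of $\delta$ at which a form of $\Psi$ that involves $\delta$
vanishes for some pair $(e,f)$. For a fixed block and form, these candidate values are the
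sums $g(e)+g'(f)$, for known numbers $g(e)$ and $g'(f)$. After sorting, we can count the
candidates in an interval, and sample one uniformly, in time near-linear in the size of
the partition.

We maintain an interval such that the distribution function is at most $1/2$ at its left
end and larger than $1/2$ at its right end. In each round we evaluate the function at a
random candidate in the interior and shrink the interval. With high probability, no
candidate remains in the interior after $O(\log n)$ rounds. Three more evaluations
determine the quadratic on the final interval, and we solve for the median. All
logarithmic factors are absorbed by decreasing $\eps$ slightly.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that excluding any fixed minor suffices to compute the diameter, the mean
distance and the other basic statistics of the distance in a continuous graph in truly
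subquadratic time, for arbitrary edge-lengths.

The main remaining question is the right exponent. Can $\eps$ be made polynomial in $1/h$,
or even independent of $h$? For planar graphs, can the continuous diameter be computed
within the bound $\Ot(n^{3/2})$ known for the discrete one~\cite{ZP26}? It would also be
good to remove the randomization. We use it only to make shortest paths unique, to compare
sets, and to select the median.

\end{document}
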